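\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\PlGH}[1]{\operatorname{Pl\text{-}GH}(#1)}
\newcommand{\PlH}[1]{\operatorname{Pl\text{-}Holant}(#1)}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fp}{\mathfrak p}
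\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spn}{span}

\title{Universality of Planar Graph Homomorphisms\\ with Nonnegative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every symmetric nonnegative interaction with positive vertex
weights is either of Ising type, and hence tractable on planar graphs, or
universal for planar counting. In the second case, any planar network of $n$
tensors from a fixed finite set with complex algebraic entries can be
evaluated in polynomial time from partition functions of simple
bounded-degree planar graphs with $O(n\log n)$ vertices. For integer weights,
the problem also remains hard modulo every sufficiently large prime, with
reductions of linear size. Both statements strengthen the hardness
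alternative in the dichotomy of Liu and Meng. Under the counting
satisfiability hypothesis, the exponent $1/2$ in the running time
$2^{O(n^{1/2})}$ is therefore optimal in every hard case. The proof studies
the algebraic group generated by transfer matrices. Its Lie algebra either
forces Ising structure or supplies all tensors on an encoded bit. Strong
approximation and expansion then realize these tensors modulo $p$ by gadgets
of size $O(\log p)$.
\end{abstract}

\section{Introduction}

A $\#\mathrm P$-hardness theorem rules out efficient exact counting, but it
leaves much about a partition function undecided. It does not say how large
a graph must be to encode a given computation. Nor does it say whether the
residues of the count are hard: proper three-colorings are hard to count,
although their number is easy to find modulo two and modulo three.

On planar graphs the first question concerns a definite benchmark. Separators
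evaluate every spin system on $n$ vertices in time $2^{O(\sqrt n)}$
\cite{LT}, while the zero-field Ising model is solvable in polynomial time.
Can a nonnegative interaction lie well between the two, with complexity
$2^{n^{1/3}}$, say? And can a hard interaction become easy modulo infinitely
many primes?

Let $M$ be a symmetric nonnegative $q\times q$ matrix and let
$w\in\R_{>0}^q$. We denote by $\PlGH{M,w}$ the problem of computing
\[
 Z_{M,w}(G)=\sum_{\sigma:V(G)\to[q]}\ \prod_{v\in V(G)}w_{\sigma(v)}
            \prod_{uv\in E(G)}M_{\sigma(u),\sigma(v)}
\]
for a planar graph $G$. Liu and Meng \cite{LM} proved that this problem is
always in $\mathsf{FP}$ or $\#\mathrm P$-hard. We show that all their hard
cases can simulate every planar counting problem, with almost no increase in
size. This answers both questions negatively, under the assumptions specified
below.

\subsection{Main results}

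For $d\ge0$ and $\boldsymbol\rho\in\R^d$, put
$T(\boldsymbol\rho)=\bigotimes_{r=1}^d
\left(\begin{smallmatrix}1&\rho_r\\\rho_r&1\end{smallmatrix}\right)$.
Merge the colors of $M$ that have identical rows, adding their weights. We
say that $(M,w)$ has \emph{Ising type} if each connected component of the
resulting support is a zero singleton or can be relabeled as
\begin{equation}\label{eq:forms}
 (aa\T)\otimes T(\boldsymbol\rho)\qquad\text{or}\qquad
 \begin{pmatrix}0&ab\T\\ba\T&0\end{pmatrix}\otimes T(\boldsymbol\rho),
\end{equation}
where $a,b$ are positive vectors, $0<\rho_r\ne1$, and the weight of a color
does not depend on its coordinate in $T(\boldsymbol\rho)$. This is the
tractability criterion of \cite[Theorem~5.4]{LM}, and for $w=\one$ it is that
of \cite[Theorem~1.1]{LM}. The tractable halves of the two theorems below are
quoted from there.

A \emph{planar network} $\Omega$ is a plane graph with a tensor at each node,
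whose indices correspond to the incident edges in cyclic order. Its value
$Z(\Omega)$ is the contraction of these tensors. The problem $\PlH{\mathcal F}$
asks for $Z(\Omega)$ when all tensors come from a fixed finite set
$\mathcal F$, on any finite domain. It includes planar homomorphism counting
and planar counting CSP, up to a constant factor in size.

\begin{theorem}[Quasilinear completeness]\label{thm:main}
Let $M=M\T\in\R_{\ge0}^{q\times q}$ and $w\in\R_{>0}^q$ have fixed algebraic
entries. If $(M,w)$ has Ising type, then $\PlGH{M,w}\in\mathsf{FP}$.
Otherwise, for every finite set $\mathcal F$ of complex algebraic tensors,
there is a deterministic polynomial-time Turing reduction from
$\PlH{\mathcal F}$ to $\PlGH{M,w}$ whose queries, on a network with $n$ nodes,
are simple planar graphs with
\[
 O(n\log n)\ \text{vertices}.
\]
Their maximum degree is bounded in terms of $(M,w)$ alone.
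\end{theorem}

Thus all hard cases have the same complexity, up to polynomial overhead and a
logarithmic factor in the instance size. Theorem~\ref{thm:real} extends the
statement to fixed real weights.

For the second question, let $\#_p\mathrm P$ be the class of $\#\mathrm P$
functions reduced modulo $p$.

\begin{theorem}[Almost every prime]\label{thm:mod}
Let $M,w$ as above have integer entries. If $(M,w)$ has Ising type, then
$Z_{M,w}\bmod p$ is computable in polynomial time on planar graphs for every
$p$. Otherwise, for all but finitely many primes $p$, computing
$Z_{M,w}\bmod p$ on simple planar graphs of bounded degree is
$\#_p\mathrm P$-complete under polynomial-time Turing reductions. For each such
$p$, every problem $\PlH{\mathcal F}$ over $\F_p$ reduces to it with queries
of linear size.
\end{theorem}

The three-coloring example shows that exceptional primes must be allowed. We
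do not give an explicit bound on them. The logarithm in
Theorem~\ref{thm:main} comes from gadgets whose size is optimal for our
encoding (Section~\ref{sec:primes}). We leave open whether a different exact
reduction can avoid it.

\subsection{Applications}

Section~\ref{sec:applications} derives the following consequences.

\begin{itemize}
\item \textbf{The optimal exponent.} Under the counting satisfiability
hypothesis $\#\mathrm{SH}$ \cite{SH}, no interaction outside Ising type has a
planar algorithm with running time $2^{O(n^{1/2-\varepsilon})}$. The complexity
is then either polynomial or $2^{n^{1/2+o(1)}}$ (Corollary~\ref{cor:time}).

\item \textbf{Transfer matrices.} When instances are measured by pathwidth,
there is no logarithmic loss. Every hard planar case is equivalent to
unrestricted $\#3$-SAT under reductions that change the width by a constant
factor (Corollary~\ref{cor:width}).

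\item \textbf{Graph homomorphisms.} For every target graph outside the
Dyer--Greenhill list, counting homomorphisms from planar graphs is hard modulo
all large primes (Corollary~\ref{cor:targets}). This includes independent sets
and proper colorings with any fixed number $q\ge3$ of colors.
\end{itemize}

\subsection{Related work}

On general graphs, the unweighted and nonnegative dichotomies are due to Dyer
and Greenhill \cite{DG} and Bulatov and Grohe \cite{BG}. For planar graphs,
partial classifications on arbitrary domains \cite{CMY,MCT} preceded the
theorem of Liu and Meng \cite{LM}. Cai and Tang \cite{CT} independently
obtained the classification with unit vertex weights. These planar proofs use
nested polynomial interpolations. They increase the instance size
polynomially, and their Vandermonde systems become singular modulo a fixed
prime.

Modular homomorphism counting on general graphs was studied by Faben and
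Jerrum \cite{FJ} and classified for unweighted targets and every prime by
Bulatov and Kazeminia \cite{BK}. That classification does not address planar
inputs.

Quantitative lower bounds for counting were developed under the counting
exponential time hypothesis \cite{DHMTW,Cur}. The closest result to
Theorem~\ref{thm:main} is due to Liu and Chen \cite{LC}, who built
interpolation gadgets of logarithmic size for planar vertex covers and
matchings. We obtain logarithmic overhead for every hard nonnegative
interaction. A recent preprint gives a refutation of the counting exponential
time hypothesis \cite{Ring}. Our theorems are unconditional reductions, and our
lower bound uses only the weaker hypothesis $\#\mathrm{SH}$.

Several ingredients are borrowed. Root restriction, weight removal,
logarithmic support, distance kernels and amplitude moments follow \cite{LM}.
We need them as statements about gadgets rather than about hardness, so we
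prove the required forms, quoting only two lemmas on graph metrics. Chains
that stand in for contracted edges also appear in \cite{GCD}. Differentiating
entrywise logarithms of series compositions is an idea of \cite{CT}. Encoded
bits and density of local gates come from quantum computation with Jones and
Potts representations \cite{FLW,AAEL,Kup}. Replacing unavailable weights by
congruent ones goes back to Valiant \cite{Val}.

\subsection{Proof overview}

The obstacle is positivity. A planar gadget has a nonnegative signature, and
for many interactions a strictly positive one, so it need not express even one
logical constraint exactly. We ask instead for a gadget that is
\emph{congruent} to a prescribed tensor.

We first work in the Zariski closure of the gadget signatures, where limits
and real powers are allowed. The geometry of \cite{LM} gives product
coordinates on the colors. Either the interaction has Ising type, or there is
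a coordinate with at least three states, or there is a two-state coordinate
with a field. In the last two cases a Lie algebra computation produces an
encoded bit. Every tensor on encoded bits then lies in the orbit of the
all-ones vector under the algebraic group generated by transfer matrices.

The all-ones vector is a highest weight vector, so this orbit is the cone over
a flag variety. Strong approximation and Lang's theorem show that actual
gadgets reach all its points modulo $p$. Expansion shows that $O(\log p)$
layers suffice, and breadth-first search finds them. Substituting these
gadgets into a network proves the modular theorem. Primes of size $O(n)$ and
Chinese remaindering give the exact one.

\section{Planar gadgets and their closures}\label{sec:tools}

Until Section~\ref{sec:applications}, the entries of $M,w$ generate a real
number field $K$. We write $A>0$ for entrywise positivity and $A\succ0$ for
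positive definiteness. Entrywise products, powers and logarithms are
$A\circ A'$, $A^{\circ t}$ and $\log_\circ A$. The all-ones matrix is $J$.
Standard facts on algebraic groups can be found in \cite{Spr}. In particular,
a nonempty Zariski closed subsemigroup of a general linear group is a group.

We repeatedly use the following \emph{extrapolation} principle. Suppose each
entry of $F(t)$ is a finite sum $\sum_jc_j\lambda_j^t$ with $\lambda_j>0$. A
polynomial that vanishes at $F(t)$ for all large integers $t$ vanishes there
for all real $t$, because a nonzero sum of this form has finitely many real
zeros.

\subsection{Sides, roots, and the core}

Fix a support component of $M$ that is not a zero singleton. If it is
bipartite, its two parts are its \emph{sides}. Otherwise the component itself
is the only side. In the graphs constructed below, each vertex is assigned a
side and takes colors only from that side. In the bipartite case, edges join
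opposite sides. Write $Z^*(G)$ for the partition function with this
restriction.

\begin{lemma}[Root restriction; cf.\ {\cite[Lemma~2.3]{LM}}]\label{lem:root}
For each side $S$ there are finitely many simple connected rooted planar
graphs $F_j$ and constants $c_j\in K$ such that
\[
 Z^*(G)=\sum_jc_jZ_{M,w}(G\vee F_j)
\]
for every simple connected planar $G$ rooted on side $S$. Here $\vee$
identifies the roots.
\end{lemma}
\begin{proof}
For a simple connected rooted planar graph $F$, let $f_F(i)$ be its
unrestricted partition function with root color $i$ and no root weight. With
$\langle f,g\rangle=\sum_iw_if(i)g(i)$, we have
$Z_{M,w}(G\vee F)=\langle f_G,f_F\rangle$ and
$Z^*(G)=\langle f_G,\one_S\rangle$. Replace the indicator $\one_S$ by its
orthogonal projection $\sum_jc_jf_{F_j}$ onto the span of all $f_F$.
\end{proof}

Give color $i$ of the component the \emph{amplitude} $a_i=(Mw)_i>0$.
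Proportional rows of $M$ become equal rows of $(M_{ij}/a_ia_j)$. Merging them
into classes gives a symmetric matrix $B$, the \emph{core}, whose rows are
nonzero and pairwise nonproportional. For a class $x$ and $t\in\R$, put
$\mu_t(x)=\sum_{i\in x}w_ia_i^t$. Then
\begin{equation}\label{eq:core}
 Z^*(G)=\sum_\sigma\ \prod_v\mu_{\deg v}(\sigma(v))
                    \prod_{uv\in E(G)}B_{\sigma(u),\sigma(v)},
\end{equation}
where $\sigma$ assigns classes. We identify the sides with their sets of
classes $X,Y$, taking $X=Y$ when there is one side. Since $B\mu_1=\one$, the
only effect of a pendant edge is to raise the index of $\mu$ at its attachment
vertex.

A \emph{handle} consists of $q$ parallel paths of length two. If its middle
vertices have the positive diagonal weight matrix $D$, its signature is
\begin{equation}\label{eq:handle}
 (BDB)^{\circ q}\succ0.
\end{equation}
Indeed, this is the Gram matrix of the $q$th tensor powers of at most $q$
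nonzero, pairwise nonproportional vectors. These powers are independent, since
a product of $q$ linear forms can vanish on all the vectors except any chosen
one. Let $H$ be the $X\times X$ block of $(B^2)^{\circ q}$. Its support is
connected, because any two classes in $X$ are joined by a walk of even length.

\subsection{Edge gadgets and transfer matrices}

A \emph{core gadget} is a plane multigraph with terminals on its outer face.
Its edges carry $B$. Each vertex, terminal or not, carries an arbitrary product
of functions $\mu_j$ with integers $j\ge0$, possibly the empty product,
regardless of its degree. Its signature is obtained by summing over the
internal vertices.

Let $\cZ=\cZ_X\subseteq\R^{X\times X}$ be the real Zariski closure of the
scalar multiples of signatures of core gadgets with two terminals on side $X$.
It is closed under limits, transposition and planar two-terminal composition.
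By extrapolation, it contains $N^t$ whenever $0\prec N\in\cZ$, and
$A^{\circ t}$ whenever $0<A\in\cZ$, for all real $t$. In particular
$I=H^0\in\cZ$. The invertible members of $\cZ$ form a real algebraic group, and
\[
 \cP=\cP_X=\{\log N:N\in\cZ,\ N\succ0\}
\]
is the set of symmetric matrices in its Lie algebra. Hence $\cP$ is a vector
space, and $[L,[L,L']]\in\cP$ for $L,L'\in\cP$. Put
$U=\diag(\mu_{2q}|_X)$. Since $UIU\in\cZ$, we have $\log U\in\cP$.

Core gadgets are used only in the analysis. The reductions use actual graphs
of the following kind. An \emph{$m$-layer} is a simple plane graph with $m$
input terminals on the left and $m$ output terminals on the right. All
terminals lie on side $X$, have degree $q$, and are at pairwise distance at
least three. Compute its signature $F$ as in \eqref{eq:core}, omitting the
vertex factors at the terminals and indexing rows by outputs. Its
\emph{transfer matrix} is $FU^{\otimes m}$. Concatenating layers multiplies
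transfer matrices, because each junction has degree $2q$.

Let $\bG_m\subseteq\mathrm{GL}((\C^X)^{\otimes m})$ be the Zariski closure of
the nonzero $K$-multiples of invertible transfer matrices. Chains of handles
show that it is nonempty, so it is an algebraic group over $K$. Write
$\bG_m^0$ for its identity component. We call the $m$ tensor factors
\emph{sites}.

\begin{lemma}[The transfer group]\label{lem:group}
The group $\bG_m^0$ is reductive. Its Lie algebra contains the scalars, every
$L\in\cP$ acting at any one site, and the diagonal operators with entries
$\log A_{x_i,x_{i+1}}$, for $0<A\in\cZ$ and $1\le i<m$.
\end{lemma}
\begin{proof}
Reflecting a layer takes the adjoint of its transfer matrix for the positive
definite form $U^{\otimes m}$. Thus $\bG_m$ acts completely reducibly and
faithfully, which proves reductivity.

Let $P$ be a polynomial vanishing on all multiples of transfer matrices. We
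enlarge the class of layers on which it vanishes. Adding pendant edges and
extrapolating allows each internal vertex to have any weight $\mu_t$,
independently of its degree. Put $D=\diag(\mu_0)$. With internal weights
$\mu_0$, a chain of $h$ handles has signature
\[
 \bigl((BDB)^{\circ q}D\bigr)^hD^{-1}.
\]
By \eqref{eq:handle}, the matrix being powered is diagonalizable with positive
eigenvalues. Extrapolating to $h=0$ allows edges with signature $D^{-1}$
between internal vertices on the same side. They may be loops or parallel
edges, since the chains with $h\ge2$ keep the graph simple.

Repeating such a loop and extrapolating gives every power of $\mu_0$ as a
vertex factor. A $D^{-1}$-edge to a new vertex of weight $\mu_j$ gives the
factor $\mu_j/\mu_0$. A $D^{-1}$-edge and a $B$-edge in series, through a vertex
of weight $\mu_0$, have signature $B$. This permits loops and parallel
$B$-edges. Consequently the interior of a layer may be any core gadget.

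Now let $F$ be the matrix of a core gadget with $m$ inputs and $m$ outputs,
where an input may coincide with the corresponding output. Attach a handle to
each input and each output. We have shown that $P$ vanishes at
$H^{\otimes m}F(HU)^{\otimes m}$. If $F$ is invertible, this matrix lies in
$\bG_m$: a polynomial vanishing on $\bG_m$, multiplied by the determinant, is an
admissible $P$. Comparing with $F=I$ gives
$H^{\otimes m}F(H^{\otimes m})^{-1}\in\bG_m$. The choice $F=H^{\otimes m}$ shows
that $H^{\otimes m}\in\bG_m$, so every invertible $F$ belongs to $\bG_m$.

Apply this to a two-terminal signature $A$ placed along one site, or between
two adjacent sites. Multiplication by determinants extends the conclusion to
all $A\in\cZ$ for which the resulting operator is invertible. Differentiating
the families $e^{tL}$ and $A^{\circ t}$ completes the proof.
\end{proof}

\section{Logarithmic support and Ising structure}\label{sec:structure}

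This section identifies what must be present in $\cP$ when the component does
not have Ising type. For a connected graph with distance $\partial$, put
$E(z)=(z^{\partial(x,y)})_{x,y}$.

\begin{lemma}[Liu and Meng {\cite[Lemmas~3.3 and~3.4]{LM}}]\label{lem:LM}
Let $R$ be a finite connected graph. Suppose that $\log E(z)$ vanishes at all
distinct nonadjacent pairs for every small $z>0$, and that every pair at
distance two has exactly two common neighbors, which are nonadjacent. Then $R$
is a Cartesian product of complete graphs.
\end{lemma}

Their Lemma~3.4 also asks that neighborhoods be disjoint unions of cliques.
This follows from the second hypothesis, which excludes an induced
three-vertex path in a neighborhood.

\subsection{Product coordinates on one side}

On a set of bit strings, let $\sX_r$ flip bit $r$. Put
$\chi_r(x)=(-1)^{x_r}$ and $\sZ_r=\diag(\chi_r)$.

\begin{proposition}[Product coordinates]\label{prop:product}
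There is an identification $X=[s_1]\times\dots\times[s_d]$, with $d\ge0$ and
$s_r\ge2$, whose Hamming distance satisfies $E(z)\in\cZ$ for $0<z<1$. If all
$s_r=2$, then
\[
 \sum_r\sX_r\in\cP\subseteq\spn\{I,\sX_r,\sZ_r:r\in[d]\}.
\]
\end{proposition}
\begin{proof}
Join distinct $x,y\in X$ when $L_{xy}\ne0$ for some $L\in\cP$. The resulting
graph $R$ is connected, since $\log H\in\cP$ and $H$ has connected support.

\emph{Distance kernels.}
Choose $L\in\cP$ nonzero on every edge. For small $t>0$, the logarithm of
$(e^{tL})^{\circ2}$ has edge entries $t^2L_{xy}^2+O(t^3)$. We may therefore
assume that $L$ is positive on every edge. Then
$(e^{tL})_{xy}=(c_{xy}+o(1))t^{\partial(x,y)}$ with $c_{xy}>0$. Its entrywise
power with exponent $\log z/\log t$ tends to $E(z)$ as $t\downarrow0$. Thus
$E(z)\in\cZ$, and $\log E(z)\in\cP$ for small $z$. The adjacency matrix
$A_R=\lim_{z\downarrow0}z^{-1}\log E(z)$ also lies in $\cP$.

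\emph{Common neighbors.}
Suppose that $N(t)\in\cZ$ is symmetric and
$N(t)_{xy}=(c_{xy}+o(1))t^{\partial(x,y)}$, with $c_{xx}=1$. If
$\partial(x,y)=2$, then $(\log N(t))_{xy}=0$ for small $t$. The terms of order
at least three in the logarithm series contribute $o(t^2)$ to this entry.
Comparing the coefficients of $t^2$ gives
\begin{equation}\label{eq:two}
 2c_{xy}=\sum_{u:\,x\sim u\sim y}c_{xu}c_{uy}.
\end{equation}
For $N(t)=E(t)$, this says that there are exactly two common neighbors $u,v$.
Next fix $z\in(0,1)$ and take the Wheatstone gadget
\[
 N(t)_{xy}=\sum_{i,j}
   E(\sqrt t)_{xi}E(\sqrt t)_{iy}E(\sqrt t)_{xj}E(\sqrt t)_{jy}E(z)_{ij}.
\]
Here $c_{xy}$ is the sum of $z^{\partial(i,j)}$ over ordered pairs of vertices,
each lying on a shortest $x$--$y$ path. Equation~\eqref{eq:two} becomes
\[
 4+8z+2z^2+2z^{\partial(u,v)}=(2+2z)^2,
\]
so $\partial(u,v)=2$. Lemma~\ref{lem:LM} gives the product coordinates.

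\emph{The cube.}
Suppose all $s_r=2$, so $A_R=\sum_r\sX_r$. Given $L\in\cP$, add a multiple of
$A_R$ to make its edge entries positive. Let $\alpha,\beta$ be the products of
these entries along the two paths joining opposite corners of a square. For
$N(t)=(e^{\sqrt tL})^{\circ2}$, equation~\eqref{eq:two} reads
$(\alpha+\beta)^2/2=\alpha^2+\beta^2$, so $\alpha=\beta$. Using both diagonals
shows that opposite edges have equal entries. Hence
$L=\sum_r\beta_r\sX_r+\diag(\phi)$ for some function $\phi$. On a square
$x,u,y,v$,
\[
 0=[A_R,[A_R,L]]_{xy}=2\bigl(\phi(x)+\phi(y)-\phi(u)-\phi(v)\bigr).
\]
Thus $\phi$ is a linear combination of $1$ and the $\chi_r$.
\end{proof}

Call $X$ an \emph{Ising side} if all $s_r=2$ and
$\cP\subseteq\spn\{I,\sX_r:r\in[d]\}$. On such a side, exponentiation shows
that every positive definite member of $\cZ$ is $cT(\boldsymbol\rho)$, with
$c>0$ and $|\rho_r|<1$. If $N\in\cZ$ is symmetric and $N>0$, then
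$N\circ E(z)\succ0$ for small $z$. Therefore
\begin{equation}\label{eq:ising-side}
 N=cT(\boldsymbol\rho),\qquad
 \log_\circ N\in\mathcal I:=\spn\{J,\chi_r\chi_r\T:r\in[d]\}.
\end{equation}

\subsection{Aligning the sides and restoring the weights}

\begin{proposition}[Ising sides]\label{prop:sides}
If $X$ and $Y$ are Ising sides, then the component, with its weights, has Ising
type.
\end{proposition}
\begin{proof}
In this proof $B$ denotes the $X\times Y$ block of the core. The matrix
$H=(BB\T)^{\circ q}$ is nonnegative, connected and positive definite, so it is
$cT(\boldsymbol\rho)$ with $0<\rho_r<1$. Taking entrywise roots shows that
$BB\T$ has the same form. The same holds for $B\T B$. Hence $|X|=|Y|=2^d$, and
$A=BB\T B$ is positive and invertible.

\emph{Weak coupling.}
Put $h=\log_\circ A$. Extrapolation gives
$A^{\circ t}(A^{\circ t})\T\in\cZ_X$ for every real $t$. By
\eqref{eq:ising-side}, the matrix
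\begin{equation}\label{eq:cumulant}
 \Phi_t(x,x')=\log\Bigl(\frac1{|Y|}\sum_ye^{t(h_{xy}+h_{x'y})}\Bigr)
\end{equation}
lies in $\mathcal I$, and so do its derivatives in $t$. Every member of
$\mathcal I$ has constant diagonal. The first derivative at zero therefore
shows that $h$ has constant row means. By symmetry it has constant column
means, and after scaling $A$ all these means are zero. The second derivative
now shows that the rows of $h$ have equal norms and that $hh\T\in\mathcal I$.
The columns of $h$ thus lie in the span of $\one$ and the $\chi_r$. As they
have mean zero,
\[
 h_{xy}=\sum_r\chi_r(x)g_r(y)
\]
for some functions $g_r$. None of them is zero, because $A$ is invertible.

\emph{Strong coupling.}
Divide \eqref{eq:cumulant} by $2t$ and let $t\to\infty$. The limit lies in
$\mathcal I$, so for some constants $m_0,\dots,m_d$,
\[
 \max_y\sum_{r:\,x_r=x'_r}\chi_r(x)g_r(y)=m_0+\sum_{r:\,x_r=x'_r}m_r.
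\]
Antipodal pairs give $m_0=0$. Pairs agreeing only at $r$ give
$m_r=\max g_r=\max(-g_r)>0$. Taking $x'=x$, we find a color $\pi(x)\in Y$ with
$g_r(\pi(x))=m_r\chi_r(x)$ for every $r$. The map $\pi$ is injective and hence
bijective. After relabeling its columns by $\pi$, the matrix $A$ is a multiple
of an Ising tensor.

It follows that $B$, a multiple of $(BB\T)^{-1}A$, is a tensor product of
matrices
$\left(\begin{smallmatrix}\alpha_r&\beta_r\\\beta_r&\alpha_r\end{smallmatrix}\right)$,
up to a scalar. Since $BB\T>0$, no $\alpha_r\beta_r$ vanishes. Thus $B>0$ and
$B=cT(\boldsymbol\rho)$, with $\rho_r\ne1$ by invertibility. When $X=Y$, the
original matrix $B$ is symmetric and now known to be positive. Then
\eqref{eq:ising-side} gives this form with the same labeling of rows and
columns.

\emph{Moments.}
Apply \eqref{eq:ising-side} to $\diag(\mu_j)BB\T\diag(\mu_j)$. Its diagonal is
constant, so $\mu_j$ is constant on $X$. Likewise it is constant on $Y$. There
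are at most $q$ distinct amplitudes. The Vandermonde system for
$j=0,\dots,q-1$ shows that the total weight of the colors of a given amplitude
in a class $x$ depends only on the side of $x$. Two colors have identical rows
in $M$ exactly when their classes and amplitudes agree. Merging them gives
\eqref{eq:forms} with the required weights.
\end{proof}

\section{Encoded bits}\label{sec:code}

From now on, $(M,w)$ does not have Ising type. By
Proposition~\ref{prop:sides}, we can choose the component and a side $X$ that
is not an Ising side. We encode one bit in one or two adjacent sites. The
encoding may act on several coordinates simultaneously, as it must when $M$ is
a tensor power.

\begin{proposition}[Encoded tensors]\label{prop:code}
There are an identification $X=[s]^\nu\times[\ell]$ with $\nu\ge1$, an integer
$b\in\{1,2\}$, and an injective linear map $e:\C^2\to(\C^s)^{\otimes b}$ with
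rational entries and the following properties. The vectors in its image are
symmetric in the $b$ factors. For every $k\ge2$ and every nonzero
$f\in(\C^2)^{\otimes k}$, the vector
\begin{equation}\label{eq:encoded}
 \widehat f=(e^{\otimes k}f)^{\otimes\nu}\otimes\one_\ell^{\otimes bk}
 \in(\C^X)^{\otimes bk}
\end{equation}
belongs to the orbit $\bG_{bk}^0\one$.
\end{proposition}
\begin{proof}
Put $\mathfrak g=\Lie\bG_{bk}$. By Lemma~\ref{lem:group} and
Proposition~\ref{prop:product}, it contains $\cP$ at each site and the diagonal
operator of Hamming distance on each adjacent pair of sites.

We will choose a set $S$ of $\nu$ coordinates of equal size $s$. For an operator
$A$ on $(\C^s)^{\otimes bk}$, let $A^S$ be the sum of its $\nu$ copies, one
acting on each coordinate in $S$. Then
$\mathfrak h=\{A:A^S\in\mathfrak g\}$ is a Lie algebra containing $I$, and
$\exp(A^S)=(\exp A)^{\otimes\nu}\otimes I$. Let $\cL$ be the image of $e$; it
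will contain the all-ones vector. Divide the sites into $k$ blocks of length
$b$. It suffices to prove the following claim.
\begin{quote}
For two adjacent blocks, every member of $\mathfrak{sl}(\cL\otimes\cL)$ is the
restriction of a member of $\mathfrak h$ that acts only on those blocks and
preserves $\cL\otimes\cL$.
\end{quote}
Indeed, these copies of $\mathfrak{sl}_4$ generate
$\mathfrak{sl}(\cL^{\otimes k})$, as one sees by taking brackets of products of
Pauli matrices. Their exponentials generate $\mathrm{SL}(\cL^{\otimes k})$, which
is transitive on nonzero vectors.

\emph{1. A Boolean field.}
Suppose all $s_r=2$. Some $L\in\cP$ then has the form
$\gamma I+\sum_r(\alpha_r\sZ_r+\beta_r\sX_r)$ with a nonzero $\alpha_r$.
Relabel the bits so that all $\alpha_r\ge0$, and let $S$ be the set where
$\alpha_r$ is largest. Take $b=1$ and let the columns of $e$ be $(1,1)\T$ and
$(1,-1)\T$. We use $(\ad\sX)^2\sZ=4\sZ$ and $(\ad\sZ)^2\sX=4\sX$.

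Applying $(\ad\sum_r\sX_r)^2$ to $L$ puts $L'=\sum_r\alpha_r\sZ_r$ in
$\mathfrak g$ at each site. The operator $(\ad L')^2$ multiplies $\sX_r$ by
$4\alpha_r^2$, so a polynomial in it extracts $\sX^S$ from $\sum_r\sX_r$. Next,
$(\ad\sX^S)^2$ extracts $\sZ^S$ from $L'$. It also extracts
$(\sZ\otimes\sZ)^S$ from the distance operator
$\frac12\sum_r(I-\sZ_r\otimes\sZ_r)$. Hence $\mathfrak h$ contains
$\mathfrak{sl}_2$ at each site and $\sZ\otimes\sZ$ on adjacent sites. These
generate $\mathfrak{sl}_4$.

\emph{2. A larger coordinate: creating pairs.}
Otherwise fix a coordinate size $s\ge3$ and let $S=\{r:s_r=s\}$. Let $N_r$
denote the projection $I-J/s_r$ in coordinate $r$. Up to a scalar matrix,
\[
 \log E(z)=\sum_r\log\frac{1-z}{1+(s_r-1)z}\,N_r.
\]
The coefficient functions for different sizes are linearly independent, since
their derivatives have different poles. Thus $\mathfrak h$ contains
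$N=I-J/s$ at each site.

Let $\omega=\one/\sqrt s$ and $\eta=s-1$. For a real orthonormal basis
$u_1,\dots,u_\eta$ of $\omega^\perp$, put
\[
 v_0=\omega\otimes\omega,\qquad v_1=\sum_ju_j\otimes u_j,\qquad c=v_1v_0\T.
\]
Take $b=2$ and let the columns of $e$ be $J$ and $sI-J$, viewed as vectors. Then
$\cL=\spn(v_0,v_1)$.

The distance operator is $\sum_r(I-\delta_r)$, where $\delta_r$ projects onto
pairs agreeing in coordinate $r$. Decompose it into joint eigenvectors of
$\ad N^S$ at the two sites. Each component remains in $\mathfrak g$. The
component with eigenvalues $(1,1)$ comes from
\[
 (N\otimes N)\,\delta\,\bigl((I-N)\otimes(I-N)\bigr)=c/s
\]
in each coordinate of $S$. The component with eigenvalues $(-1,-1)$ is its
transpose. So $\mathfrak h$ contains $c$ and $c\T$ on every adjacent pair of
sites.

\emph{3. A larger coordinate: four sites.}
Write $c_i$ for $c$ on sites $i,i+1$. Let $\psi$ be the tensor with one copy of
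$v_1$ on sites $1,4$ and one on sites $2,3$. Put
$\psi'=\psi-\eta^{-1}v_1\otimes v_1$. Then
\[
 \psi'\perp\cL\otimes\cL,\qquad \|\psi'\|^2=\eta^2-1>0.
\]
This is where $s\ge3$ is used. Let $W=(\cL\otimes\cL)\oplus\C\psi'$. The
operators $c_1,c_1\T,c_3,c_3\T$ annihilate $\psi'$; for example,
$c_1\T\psi=v_0\otimes v_1$ and $c_1\T(v_1\otimes v_1)=\eta\,v_0\otimes v_1$. On
$\cL\otimes\cL$ they generate $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, which acts
irreducibly.

The symmetric operator $\Theta=[c_2\T,c_2]$ is $\eta v_0v_0\T-v_1v_1\T$ on
sites $2,3$. It annihilates $v_0\otimes v_1$ and $v_1\otimes v_0$, and
\[
 \Theta(v_0\otimes v_0)=\eta\,v_0\otimes v_0,\qquad
 \Theta(v_1\otimes v_1)=-\psi,\qquad \Theta\psi=-\eta\psi.
\]
Thus it preserves $W$ but not $\cL\otimes\cL$. With $N$ acting at site $1$, the
operator
\[
 \Pi=2N-I-\eta^{-1}[c_1,c_1\T]\in\mathfrak h
\]
vanishes on $\cL\otimes\cL$ and fixes $\psi'$. Restrict all these operators to
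$W$. The components of $\Theta$ with eigenvalues $\pm1$ under $\ad\Pi$ are
nonzero maps $\cL\otimes\cL\to\C\psi'$ and $\C\psi'\to\cL\otimes\cL$. By
irreducibility, brackets with $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ give all
maps of these two kinds. They generate $\mathfrak{sl}(W)$, which contains
$\mathfrak{sl}(\cL\otimes\cL)$. This proves the claim.
\end{proof}

\section{Short gadgets modulo primes}\label{sec:primes}

The vectors $\widehat f$ have been obtained only in a Zariski closure. We now
realize their residues by graphs. A prime ideal $\fp$ of $K$ has \emph{degree
one} if its residue field is a prime field $\F_p$. When $K=\Q$, every prime
has degree one.

\subsection{Strong approximation and expansion}

\begin{theorem}[Known results on dense subgroups]\label{thm:groups}
Let $\bH\subseteq\mathrm{GL}_j$ be a connected semisimple group over $\Q$, with
simply connected cover $\widetilde\bH$.
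\begin{enumerate}
\item Every Zariski dense subgroup of $\bH(\Q)$ contains a finitely generated
Zariski dense subgroup \cite[Theorem~3]{Tits}.
\end{enumerate}
Let a finite set $\Sigma\subseteq\bH(\Q)$ generate a Zariski dense subgroup, and
let $\Gamma_p$ be the reduction of that subgroup modulo $p$. There is
$\varepsilon>0$ such that, for all sufficiently large primes $p$:
\begin{enumerate}\setcounter{enumi}{1}
\item $\Gamma_p$ contains the image of $\widetilde\bH(\F_p)$
\cite[Section~5]{Nori}; see also \cite{Wei}.
\item Every $A\subseteq\Gamma_p$ with $|A|\le|\Gamma_p|/2$ satisfies
$|gA\setminus A|\ge\varepsilon|A|$ for some $g\in\Sigma\cup\Sigma^{-1}$
\cite[Theorem~1]{SGV}.
\end{enumerate}
\end{theorem}

\begin{lemma}[Short chains]\label{lem:short}
Fix $m$ and a polynomial map $y:\C^j\to\bG_m^0\one\cup\{0\}$ with coefficients
in $K$. There are a finite set of $m$-layers and a constant $C$ with the
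following property. Let $\fp$ have degree one and norm $p>C$. For each
$f\in\F_p^j$ with $y(f)\ne0$, some nonempty chain of at most $C\log p$ of these
layers has a transfer matrix $\gamma$ with
\[
 \gamma\one\equiv\lambda\,y(f)\pmod{\fp},\qquad\lambda\in\F_p^\times.
\]
The chain and $\lambda$ can be found in time $p^{O(1)}$.
\end{lemma}
\begin{proof}
\emph{1. The orbit is projective.}
The matrix $g=E(1/2)^{\otimes m}$ lies in $\bG_m^0$ and is positive definite.
Its largest eigenvalue is simple, with eigenvector $\one$. Choose a maximal
torus containing $g$ and a system of positive roots $\alpha$ with
$|\alpha(g)|\ge1$. The torus fixes the line $[\one]$. A positive root vector
must annihilate $\one$, since otherwise it would produce an eigenvector of $g$
of a different weight, with eigenvalue at least as large. Thus a Borel subgroup
fixes $[\one]$. The orbit $\mathcal O=\bG_m^0[\one]$ is therefore a closed
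subvariety of projective space, defined over $K$. The center acts trivially on
it, so the action factors through the adjoint group $\overline\bG$ of
$\bG_m^0$.

\emph{2. Descent to the rationals.}
The transfer matrices lying in $\bG_m^0$ map to a Zariski dense subsemigroup of
$\overline\bG(K)$. Take its closure in the restriction of scalars
$\operatorname{Res}_{K/\Q}\overline\bG$, and let $\bH$ be the identity component.
Over $\C$, the group $\bH$ lies in the product of the Galois conjugates of
$\overline\bG$ and surjects onto each factor. Its radical has trivial image in
each factor, so $\bH$ is semisimple. The projection onto $\overline\bG$ is
defined over $K$ and makes $\bH$ act transitively on $\mathcal O$. By
Theorem~\ref{thm:groups}(1), the images of finitely many layers form a set
$\Sigma\subseteq\bH(\Q)$ generating a dense subgroup.

\emph{3. Every residue is reached.}
These groups, varieties and maps are specified by finitely many polynomials,
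and they have good reduction at all but finitely many $\fp$. In particular,
$\widetilde\bH$ remains connected and acts transitively on the projective
variety $\mathcal O$ over $\overline\F_p$. Each chosen layer acts there through
its image in $\bH$. The stabilizer of $[\one]$ is parabolic and hence connected.
By Lang's theorem, $\widetilde\bH(\F_p)$ is transitive on $\mathcal O(\F_p)$. By
Theorem~\ref{thm:groups}(2), so is $\Gamma_p$. The equations of $\mathcal O$
vanish identically on $y$, so $[y(f)]\in\mathcal O(\F_p)$.

\emph{4. Short words without inverses.}
Let $A_t\subseteq\Gamma_p$ consist of the products of at most $t$ members of
$\Sigma$. For every finite set $A$ we have
$|g^{-1}A\setminus A|=|gA\setminus A|$. Theorem~\ref{thm:groups}(3) therefore
gives $|A_{t+1}|\ge(1+\varepsilon)|A_t|$ while $|A_t|\le|\Gamma_p|/2$. As
$|\Gamma_p|=p^{O(1)}$, some $t=O(\log p)$ has $|A_t|>|\Gamma_p|/2$, and then
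$A_{2t}=\Gamma_p$. Multiplying $A_{2t}$ by one generator shows that the words can
be taken nonempty. Breadth-first search finds a shortest suitable word, because
the projective space over $\F_p$ has fixed dimension.
\end{proof}

\subsection{Simulating a network}

\begin{theorem}[Simulation modulo a prime]\label{thm:simulation}
There is a constant $C=C(M,w)$ such that the following holds for every
degree-one prime $\fp$ of norm $p>C$. The value of a Boolean planar network over
$\F_p$, with $n$ nodes of degree at most four, can be computed in time
polynomial in $n$ and $p$ from residues $Z_{M,w}(G)\bmod\fp$. The queried graphs
$G$ are simple and planar, with at most $Cn\log p$ vertices and maximum degree
at most $C$. A path decomposition of the network of width $t$ yields path
decompositions of these graphs of width at most $C(t+1)$.
\end{theorem}
\begin{proof}
We first compute $Z(\Omega)^\nu$ for a Boolean network $\Omega$ with degrees at
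most eight. We may assume that no tensor is zero and no node is isolated. At a
node of degree one, add a loop whose value the tensor fixes to zero. All
degrees are then at least two. Orient the edges arbitrarily.

\emph{Nodes.}
Let $f$ be the tensor at a node of degree $k$. Apply $(e\T e)^{-1}$ to each
incoming index and encode the result by \eqref{eq:encoded}. Then apply $U^{-1}$
at the $b$ sites of each incoming index. This defines a polynomial map $y(f)$
over $K$. Its nonzero values lie in $\bG_{bk}^0\one$, by
Proposition~\ref{prop:code} and because $\log U\in\cP$. Only finitely many maps
$y$ occur. For large $p$, each takes nonzero tensors over $\F_p$ to nonzero
vectors.

Take the chain supplied by Lemma~\ref{lem:short}. Attach $q$ pendant edges to
each input terminal and make that terminal internal. Its weight becomes
$\mu_{2q}$. The remaining $bk$ terminals have degree $q$, and the signature is
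$\gamma\one\equiv\lambda y(f)$.

\emph{Edges.}
Replace each node by its gadget. For each edge of $\Omega$, identify the $b$
terminals at one end with those at the other, without crossings. Their order
does not affect the value, by the symmetry of $e$. The resulting graph $G$ is
planar. It is simple because terminals of a gadget are at distance at least
three.

Each identified vertex has weight $\mu_{2q}$, which cancels the factor $U^{-1}$.
In each of the $\nu$ encoded coordinates, an edge then contributes
$(e\T e)^{-1}e\T e=I$. The remaining coordinate contributes $\ell^b$. Hence
\begin{equation}\label{eq:simulation}
 Z^*(G)\equiv\ell^{\,b|E(\Omega)|}\Bigl(\prod_v\lambda_v\Bigr)Z(\Omega)^\nu
 \pmod{\fp}.
\end{equation}
The prefactor is known and nonzero. Lemma~\ref{lem:root}, applied to each
component of $G$, expresses the left side through values of $Z_{M,w}$. Its fixed
coefficients have no denominator in $\fp$ when $p$ is large.

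\emph{Removing the power.}
Now let $\Omega$ have degrees at most four. We may assume that it is connected
and has an edge. Add a third edge value $*$. Extend each tensor by $1$ on the
all-$*$ input and by $0$ on mixed inputs. At one node, replace this $1$ by
$u\in\F_p$. The new network has value $Z(\Omega)+u$. Encoding each edge by two
Boolean edges gives degrees at most eight, so we can compute $(Z(\Omega)+u)^\nu$.
For $p>\nu$, the values at $u=0,\dots,\nu$ determine the coefficient
$\nu Z(\Omega)$ of $u^{\nu-1}$, and thus $Z(\Omega)$.

\emph{Size and width.}
Each node uses $O(\log p)$ layers from a fixed finite set. This gives the bounds
on time, size and degree, and each node gadget has bounded pathwidth. In a path
decomposition of $\Omega$, replace each node by the terminals of its gadget. At
one bag containing that node, insert a path decomposition of the gadget, keeping
the contents of the bag throughout. This gives width $O(t+1)$. Attaching a
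fixed graph $F_j$ adds only a constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mod}]
Every fixed tensor can be replaced by a fixed Boolean planar network with
degrees at most four. Encode its indices in binary, giving unused codewords the
value zero. A Boolean circuit computes the indicator of each input word $u$ and
feeds it to the unary tensor $(1,f(u))$. Each crossing in a drawing of this
circuit is replaced by the four-index tensor that equates opposite edges. We
may therefore assume that $\mathcal F$ is Boolean of arity at most four, at the
cost of a constant factor in $n$.

For integer weights and a fixed prime $p>C$, Theorem~\ref{thm:simulation} now
gives the reductions of linear size. A $3$-CNF formula with $m$ clauses becomes
a planar network with $O(m^2)$ nodes, built from equality, clause and crossing
tensors, whose value counts the satisfying assignments. This proves
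$\#_p\mathrm P$-hardness. Membership is immediate, and Theorem~\ref{thm:mod}
follows.

For Theorem~\ref{thm:main}, scale the tensors so that their entries lie in
$\mathbb Z[\theta]$ for an algebraic integer $\theta$ of degree $h$. Then
\[
 Z(\Omega)=\sum_{j<h}z_j\theta^j,\qquad z_j\in\mathbb Z,\quad|z_j|\le2^{O(n)}.
\]
Use the primes $p>C$ that split completely in the normal closure of $K(\theta)$
and do not divide the discriminant of $\theta$. For each, $K$ has a degree-one
prime above $p$, and the minimal polynomial of $\theta$ has $h$ distinct roots
in $\F_p$. These can be found in time polynomial in $p$. Substitute each root for
$\theta$ and apply Theorem~\ref{thm:simulation}. A Vandermonde system gives all
$z_j\bmod p$. By the Chebotarev density theorem, the product of these primes up
to $x$ is $e^{\Omega(x)}$. Primes of size $O(n)$ therefore determine the $z_j$.
The total time is polynomial, and every query has $O(n\log n)$ vertices.
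\end{proof}

\begin{remark*}[Logarithmic gadgets are necessary]
Fix an integer tensor $f$ for which $y(f)$ has entries $y_1>0>y_2$; a tensor
power of $(0,1)$ will do. Suppose a simple planar gadget with $t$ vertices has
signature $F\equiv\lambda y(f)\pmod\fp$, with $\lambda\ne0$ and $p$ large. Then
$F\ge0$ and $F_1\ne0$, so $F_1y_2-F_2y_1$ is nonzero but vanishes modulo $\fp$.
Its height is $2^{O(t)}$, which forces $t=\Omega(\log p)$.
\end{remark*}

\section{Real parameters and applications}\label{sec:applications}

\subsection{Fixed real weights}

We use the representation of \cite[Appendix~A]{CMY} and
\cite[Section~6.1]{LM}. The weights lie in a field $\Q(\xi)(\beta)$, where $\xi$
is a tuple of algebraically independent reals and $\beta$ is a real number
algebraic over $\Q(\xi)$. An answer is given by its rational-function
coordinates in the powers of $\beta$.

\begin{theorem}[Real weights]\label{thm:real}
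Theorem~\ref{thm:main} holds for all fixed real $M=M\T\ge0$ and $w>0$ in this
representation.
\end{theorem}
\begin{proof}
The algorithm for Ising type is in \cite[Theorem~6.1]{LM}. Otherwise, view $\xi$
as a variable in a small rational box around its actual value. The simple root
$\beta$ extends to a continuous semialgebraic function on this box, and so do
the weights. Consider the condition that $M\ge0$, $w>0$, and $(M,w)$ does not
have Ising type. By quantifier elimination, it is determined by the signs of
finitely many nonzero rational polynomials in $\xi$. None vanishes at the actual
value, so the condition holds in a neighborhood.

Choose a rational point there that avoids the denominators in the weights and
in the minimal polynomial of $\beta$. It gives an algebraic pair $(M',w')$ that
does not have Ising type. Substituting this point into the coordinates of
$Z_{M,w}(G)$, written in lowest terms, computes $Z_{M',w'}(G)$ in polynomial
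time. The graph is unchanged, so Theorem~\ref{thm:main} for $(M',w')$ completes
the proof.
\end{proof}

\subsection{Running time and width}

The counting satisfiability hypothesis $\#\mathrm{SH}$ \cite{SH} is equivalent to
the following assertion: for no $\varepsilon>0$ can the satisfying assignments
of a $3$-CNF formula with $m$ variables and clauses in total be counted in time
$2^{O(m^{1-\varepsilon})}$.

\begin{corollary}[The exponent one half]\label{cor:time}
Let $M=M\T\ge0$ and $w>0$ be fixed, and suppose $(M,w)$ does not have Ising type.
On simple planar graphs with $n$ vertices, $Z_{M,w}$ can be computed in time
$2^{O(\sqrt n)}$. Under $\#\mathrm{SH}$, it cannot be computed in time
$2^{O(n^{1/2-\varepsilon})}$ for any $\varepsilon>0$, even at some fixed maximum
degree.
\end{corollary}
\begin{proof}
The upper bound is dynamic programming over planar separators \cite{LT}. For
the lower bound, we may take $\varepsilon<1/2$. A formula of size $m$ gives a
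planar network with $O(m^2)$ nodes, and hence polynomially many queries with
$O(m^2\log m)$ vertices. The supposed algorithm would answer them in total time
$2^{O(m^{1-\varepsilon})}$.
\end{proof}

This applies, for example, to the clock models with nonzero coupling and
$q\notin\{2,4\}$ states, and to the Blume--Capel model with nonzero coupling.
They fail the Ising criterion by \cite[Section~6.3]{LM}.

\begin{corollary}[Equivalence at constant width overhead]\label{cor:width}
Let $(M,w)$ be algebraic and not of Ising type. The following problems reduce to
each other by polynomial-time Turing reductions that take width $t\ge1$ to width
$O(t)$:
\begin{enumerate}
\item $\#3$-SAT, given a path decomposition of the graph that joins variables
sharing a clause;
\item $\PlGH{M,w}$, given a path decomposition of the input graph.
\end{enumerate}
In particular, one has an algorithm with running time $2^{o(t)}n^{O(1)}$ if and
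only if the other does.
\end{corollary}
\begin{proof}
Sweep through the decomposition of a formula, keeping one wire for each current
variable. To impose a clause, bring its wires together by crossing tensors and
apply a diagonal tensor. This gives a planar network of polynomial size and
pathwidth $O(t)$. The proof of Theorem~\ref{thm:main} preserves that bound, by the
last assertion of Theorem~\ref{thm:simulation}.

Conversely, scale the weights to be algebraic integers. Multiplication by a
weight is then a fixed integer matrix in an integral basis of $K$. Process the
vertex and edge factors in the order of the decomposition. Besides the current
colors, keep one basis index and one sign bit, and represent the absolute value
of each matrix entry by that many local choices. Each coordinate of the
partition function becomes a difference of two counts of locally constrained
assignments. Encoding the constraints parsimoniously gives $3$-CNF formulas of
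pathwidth $O(t)$.
\end{proof}

\subsection{Unweighted targets}

\begin{corollary}[Planar homomorphisms modulo large primes]\label{cor:targets}
Let $F$ be a fixed graph, with loops allowed. If each component of $F$ is a
complete graph with all loops, a loopless complete bipartite graph, or an
isolated vertex, then homomorphisms to $F$ can be counted in polynomial time.
Otherwise, for all but finitely many primes $p$, counting homomorphisms to $F$
modulo $p$ is $\#_p\mathrm P$-complete on simple planar graphs of bounded degree.
\end{corollary}
\begin{proof}
The listed targets are tractable by \cite{DG}. Each form in \eqref{eq:forms} has
one of the listed supports, and duplicating colors preserves this property.
Every other adjacency matrix therefore fails to have Ising type, and
Theorem~\ref{thm:mod} applies.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAEL} D.~Aharonov, I.~Arad, E.~Eban and Z.~Landau. Polynomial quantum
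algorithms for additive approximations of the Potts model and other points of
the Tutte plane. arXiv:quant-ph/0702008, 2007.

\bibitem{BG} A.~Bulatov and M.~Grohe. The complexity of partition functions.
\emph{Theoret. Comput. Sci.} 348 (2005), 148--186.

\bibitem{BK} A.~Bulatov and A.~Kazeminia. Complexity classification of counting
graph homomorphisms modulo a prime number. In \emph{STOC}, 2022.

\bibitem{CMY} J.-Y. Cai, A.~Maran and B.~Young. Planar graph homomorphisms: a
dichotomy and a barrier from quantum groups. arXiv:2601.23198, 2026.

\bibitem{CT} J.-Y. Cai and Z.~Tang. Entrywise logarithmic matrix algebra and
dichotomy of planar graph homomorphisms. arXiv:2610.00828, 2026.

\bibitem{Cur} R.~Curticapean. Block interpolation: a framework for tight
exponential-time counting complexity. \emph{Inform. and Comput.} 261 (2018),
265--280.

\bibitem{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman and M.~Wahl\'en.
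Exponential time complexity of the permanent and the Tutte polynomial.
\emph{ACM Trans. Algorithms} 10 (2014), Article 21.

\bibitem{DG} M.~Dyer and C.~Greenhill. The complexity of counting graph
homomorphisms. \emph{Random Structures Algorithms} 17 (2000), 260--289.

\bibitem{FLW} M.~Freedman, M.~Larsen and Z.~Wang. A modular functor which is
universal for quantum computation. \emph{Comm. Math. Phys.} 227 (2002), 605--622.

\bibitem{GCD} A.~Govorov, J.-Y. Cai and M.~Dyer. A dichotomy for bounded degree
graph homomorphisms with nonnegative weights. In \emph{ICALP}, 2020.

\bibitem{FJ} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism:
an initial investigation. \emph{Theory Comput.} 11 (2015), 35--57.

\bibitem{Kup} G.~Kuperberg. Denseness and Zariski denseness of Jones braid
representations. \emph{Geom. Topol.} 15 (2011), 11--39.

\bibitem{LT} R.~Lipton and R.~Tarjan. Applications of a planar separator theorem.
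\emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{LM} C.~Liu and B.~Meng. A dichotomy for planar graph homomorphisms with
nonnegative weights. arXiv:2610.05412, 2026.

\bibitem{LC} Y.~Liu and S.~Chen. Sub-exponential time lower bounds for \#VC and
\#Matching on 3-regular graphs. In \emph{STACS}, 2024, Article 49.

\bibitem{MCT} A.~Maran, J.-Y. Cai and Z.~Tang. Spectral methods for the complexity
of planar graph homomorphisms. arXiv:2609.36072, 2026.

\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez,
M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Nori} M.~V. Nori. On subgroups of $\mathrm{GL}_n(\F_p)$.
\emph{Invent. Math.} 88 (1987), 257--275.

\bibitem{Ring} A refutation of \#ETH via ring CSPs, and its algorithmic
consequences. Preprint, arXiv:2612.34699, 2026.

\bibitem{SGV} A.~Salehi Golsefidy and P.~Varj\'u. Expansion in perfect groups.
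\emph{Geom. Funct. Anal.} 22 (2012), 1832--1891.

\bibitem{Spr} T.~A. Springer. \emph{Linear Algebraic Groups}, second edition.
Birkh\"auser, 1998.

\bibitem{Tits} J.~Tits. Free subgroups in linear groups. \emph{J. Algebra} 20
(1972), 250--270.

\bibitem{Val} L.~G. Valiant. The complexity of computing the permanent.
\emph{Theoret. Comput. Sci.} 8 (1979), 189--201.

\bibitem{Wei} B.~Weisfeiler. Strong approximation for Zariski-dense subgroups of
semi-simple algebraic groups. \emph{Ann. of Math.} 120 (1984), 271--315.
\end{thebibliography}

\end{document}
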